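# A necessary and sufficient condition for limit cycles in dissipative bosonic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which nonlinearities of a lossy bosonic mode can generate limit cycles (LCs) when it is coupled to a linear bosonic mode. Let $\Delta(|\alpha|^2)$ be the intensity-dependent frequency of the lossy mode, with $\Delta(0)>0$. We prove that the mean-field dynamics has stable LCs for some parameters if and only if $r\Delta(r^2)$ decreases somewhere. Otherwise every bounded trajectory relaxes, at any coupling. For a Kerr mode, the sign of the interaction relative to the detuning is therefore decisive. We obtain the threshold, frequency and criticality of the Hopf bifurcation in closed form, also for the three-mode atom-cavity model, and find that it can be subcritical. With $M$ linear modes, a Kerr mode can take the superradiant state directly to an attracting $M$-dimensional torus.

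## I. Introduction

Self-sustained oscillations are the mean-field signature of a continuous time crystal. In atom-cavity systems they were predicted as limit cycles (LCs) [1–3] and later observed [4]. Skulte et al. [5] traced them to a minimal model, in which a linear bosonic mode is coupled to a lossy mode with a Kerr nonlinearity generated by a third mode. They found numerically that the superradiant (SR) state undergoes a supercritical Hopf bifurcation, and concluded that LCs exist irrespective of the sign of the effective interaction.

Later work found a secondary bifurcation to a two-frequency limit torus, experimentally and by numerical Floquet analysis [6,7]. Stationary phases of related Kerr-Dicke and Kerr-Rabi models were studied in Refs. [8,9], and Hopf criticality in a cavity gas with contact interactions in Ref. [10]. These studies treat particular nonlinearities. They do not decide which nonlinearities produce oscillations and which never can.

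In this work, we answer that question for every smooth intensity-dependent frequency shift, in the detuning regime of the SR transition. A single monotonicity condition separates the two cases. When it holds, a Lyapunov function excludes all bounded persistent motion. When it fails, a supercritical Hopf bifurcation always exists. The same analysis gives exact thresholds for the models of Ref. [5] and produces limit tori of any dimension. Our Lyapunov function uses the signed-area idea behind counterclockwise and negative-imaginary systems in control theory [11,12]. The bifurcation analysis uses standard normal-form methods [13].

Section II states and proves the criterion. Section III applies it to Kerr and atom-cavity models, and Sec. IV concludes. All results are analytical and concern the mean-field equations.

## II. Theory

### A. General model

We couple a mode $\hat a$ with loss rate $\kappa>0$ to $M$ linear modes with distinct frequencies $\Omega_j>0$ and couplings $\lambda_j>0$,

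$$
\hat H=h(\hat a^\dagger\hat a)+\sum_{j=1}^M\left[\Omega_j\hat b_j^\dagger\hat b_j+\lambda_j(\hat a^\dagger+\hat a)(\hat b_j^\dagger+\hat b_j)\right].\tag{1}
$$

The frequency $\Delta(n)=dh/dn$ is any smooth function on $[0,\infty)$. The mean-field equations of motion (EOM) are

$$
\dot\alpha=-[\kappa+i\Delta(|\alpha|^2)]\alpha-i\sum_j\lambda_j(\beta_j+\beta_j^*),\qquad
\dot\beta_j=-i\Omega_j\beta_j-i\lambda_j(\alpha+\alpha^*).\tag{2}
$$

The two-mode model of Ref. [5] has $M=1$, $\Omega=\omega_{10}$ and $\Delta=\omega_p-Un$, with $U=2\chi^2/\omega_{20}$.

We write $\alpha=x+iy$, $n=r^2=|\alpha|^2$, $q_j=-2\lambda_j\operatorname{Re}\beta_j$ and $G_j=4\lambda_j^2/\Omega_j$. With $q=\sum_jq_j$, $G=\sum_jG_j$ and $H(x,y)=h(x^2+y^2)/2$, the EOM become

$$
\dot x=-\kappa x+H_y,\qquad \dot y=-\kappa y-H_x+q,\qquad \ddot q_j+\Omega_j^2q_j=\Omega_j^2G_jx.\tag{3}
$$

Subscripts $x,y,n$ denote derivatives. The function that controls the dynamics is

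$$
f(r)=r\,\Delta(r^2).\tag{4}
$$

**Result 1.** *Let $\Delta(0)>0$.*

*(a) If $f'(r)\ge0$ for all $r$, then for all $M,\kappa,\lambda_j,\Omega_j$ every bounded trajectory approaches the set of fixed points. If also $\Delta(n)\to\infty$, every trajectory is bounded.*

*(b) If $f'(r)<0$ for some $r$, then for $M=1$ there are $\kappa$ and $\Omega$ for which a stable SR state undergoes a supercritical Hopf bifurcation as $\lambda$ increases. Exponentially attracting LCs then exist for an open set of parameters.*

For example, consider a saturable shift $\Delta=\omega_\infty+(\omega_p-\omega_\infty)/(1+n/n_s)$ with $\omega_p,n_s>0$. With $u=n/n_s$, we have $f'=\omega_\infty+(\omega_p-\omega_\infty)(1-u)/(1+u)^2$, and $(1-u)/(1+u)^2$ has range $[-1/8,1]$. LCs therefore exist for some parameters exactly when $\omega_p>9\omega_\infty$.

### B. Absence of limit cycles

We prove a stronger form of part (a). Suppose that $\Delta>0$ and $f'\ge0$ for $0<r\le R$, and consider a bounded trajectory with $|\alpha(t)|\le R$ at all late times. We may redefine $f(r)=f(R)+r-R$ for $r>R$, since this does not affect the late-time motion.

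The curvature

$$
H_{yy}=\frac{\Delta x^2+f'y^2}{r^2}\tag{5}
$$

is positive for $x\ne0$. Hence $H_y(x,y)=f(r)y/r$ increases strictly from $-\infty$ to $+\infty$ as a function of $y$. For $x=0$ it has the sign of $y$. The equation

$$
H_y(x,Y)=\kappa x\tag{6}
$$

thus has a unique solution $Y(x)$, and $xY(x)\ge0$. This solution is locally bounded, because $|Y|\ge|x|$ implies $f(r)\le\sqrt2\kappa|x|$. Uniqueness then makes it continuous.

The energy

$$
E=H-qx+\sum_j\frac{\dot q_j^2+\Omega_j^2q_j^2}{2\Omega_j^2G_j}\tag{7}
$$

obeys $\dot E=(H_x-q)\dot x+H_y\dot y=\kappa(x\dot y-y\dot x)$, which has no fixed sign. We correct it to

$$
V=E-\kappa xy+2\kappa\int_0^xY(x')\,dx'.\tag{8}
$$

Since $\dot x=H_y(x,y)-H_y(x,Y)$, we find

$$
\dot V=-2\kappa\,(y-Y)\,[H_y(x,y)-H_y(x,Y)]\le0,\tag{9}
$$

with equality only for $y=Y(x)$.

The limit set of a bounded trajectory is compact, connected and invariant, and $V$ is constant on it. This is LaSalle's argument [14]. Along any solution in the limit set, $y=Y(x)$, so $\dot x=0$. Then $y$ is constant, and so is $q$ by Eq. (3). The quantities $q_j-G_jx$ are free oscillations at distinct frequencies with a constant sum, so they all vanish. The limit set therefore consists of fixed points. It is a single point if the fixed points are isolated.

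If $f'\ge0$ everywhere and $\Delta\to\infty$, no redefinition of $f$ is needed. Completing squares gives

$$
V\ge H-\kappa xy-\tfrac12Gx^2+\sum_j\frac{\dot q_j^2+\Omega_j^2(q_j-G_jx)^2}{2\Omega_j^2G_j}.
$$

Since $H/r^2\to\infty$, the sublevel sets of $V$ are bounded. This completes part (a). It also shows that any bounded motion that fails to relax, whether periodic or chaotic, must exceed the amplitude $r_*=\inf\{r:f'(r)<0\}$ at arbitrarily late times.

The proof extends to the nonlinear Dicke model of Refs. [5,8]. There $q=-2\lambda j_x$, and the spin obeys $\dot j_x=-\Omega j_y$, $\dot j_y=\Omega j_x-4\lambda xj_z$, $\dot j_z=4\lambda xj_y$. We replace the sum in Eq. (7) by $\Omega j_z/2$, whose time derivative is also $x\dot q$. Equation (9) is unchanged, and constant $q$ forces $j_y=0$ and a stationary spin.

### C. Bifurcation theory

Besides the normal phase (NP) $\alpha=0$, Eq. (3) has SR fixed points. They satisfy

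$$
x=\delta y,\qquad G=\kappa(\delta+\delta^{-1}),\qquad \delta\equiv\Delta(n)/\kappa>0.\tag{10}
$$

At a fixed point, let $A=H_{xx}$, $B=H_{xy}$, $C=H_{yy}$ and $D=\kappa^2+AC-B^2$. The eigenvalues $s$ of the stability matrix solve

$$
s^2+2\kappa s+D-C\sum_j\frac{G_j\Omega_j^2}{s^2+\Omega_j^2}=0,\tag{11}
$$

with denominators cleared. Appendix A shows that they all have negative real parts exactly when $0<GC<D$.

The Hessian of $H$ has eigenvalues $\Delta$ and $f'$. In terms of $p=-rf'/f$, an SR state therefore has

$$
C=\Delta\,\frac{\delta^2-p}{1+\delta^2},\qquad D=\kappa^2(1-\delta^2p),\qquad D-GC=\kappa^2(1-\delta^2)(1+p).\tag{12}
$$

For $p>-1$ it is thus stable exactly when $p<\delta^2<1$. The oscillatory instability occurs at $C=0$, that is, at

$$
\delta^2=p,\qquad 0<p<1.\tag{13}
$$

At this point the eigenvalues are $-\kappa(1\pm p)$ and exactly $\pm i\Omega_j$. All linear modes become unstable together, each at its bare frequency.

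Assume that $\sum_jk_j\Omega_j\ne0$ for all integers with $0<\sum_j|k_j|\le4$. We call such frequencies nonresonant; the condition is automatic for $M=1$. Near $C=0$ the deviation of $y$ from the fixed point is $\sum_j(z_j+z_j^*)$ to leading order. Appendix B gives the normal form

$$
\frac{d|z_j|^2}{dt}=-2\Gamma_j\Big(C+\sum_kL_{jk}|z_k|^2\Big)|z_j|^2+\dots,\qquad
\Gamma_j=\frac{\kappa\,\Omega_j^2G_j}{|P(\Omega_j)|^2},\tag{14}
$$

where $P(\nu)=D-\nu^2+2i\kappa\nu$.

To express the coefficients, we use $\sigma=\ln r$ and define

$$
m=1+p,\qquad v=3-\frac{\Delta\,\Delta_{nn}}{\Delta_n^2},\qquad
\ell=\frac{5+3p^2}{1-p^2}\,v-\frac{v_\sigma}{m}.\tag{15}
$$

These depend only on the nonlinearity, and they obey (Appendix B)

$$
\Delta_\sigma=-m\Delta,\qquad p_\sigma=m(mv-2p).\tag{16}
$$

For $M=1$, the coefficient at the point (13) is

$$
L=\frac{\Delta}{2y^2}\left\{\ell+\frac{\kappa^2v\,[(1+p)(1+3p)v-12p^2]\,(2\Omega^2-D)}{|P(2\Omega)|^2}\right\},\qquad D=\kappa^2(1-p^2).\tag{17}
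$$

Along the SR branch at fixed $\kappa$, Eqs. (10), (12) and (16) give $C_\sigma=-\Delta mv$ and $G_\sigma=\kappa m(1-p)/\delta$ at the point (13). Thus

$$
\frac{dC}{dG}=-\frac{pv}{1-p}.\tag{18}
$$

For $v>0$, the SR state loses stability transversally as the coupling increases. By the Hopf theorem [13], the bifurcation is supercritical if $L>0$, and creates an exponentially attracting LC with $|z|^2\simeq-C/L$. It is subcritical if $L<0$.

### D. Existence of limit cycles

Given any $r$ with $\Delta>0$ and $0<p<1$, we can satisfy Eq. (13) and cancel the second term of Eq. (17) by choosing

$$
\kappa=\Delta/\sqrt p,\qquad G=\kappa(p^{1/2}+p^{-1/2}),\qquad \Omega^2=\kappa^2(1-p^2)/2.\tag{19}
$$

To prove part (b), it therefore suffices to find such an $r$ with $v>0$ and $\ell>0$.

Consider the maximal interval of $r$, starting at zero, on which $\Delta>0$. There $p$ starts at $-1$ and takes a positive value. This holds by hypothesis if the interval is infinite. If it is finite, it holds because $f$ falls to zero at its end. Hence there is a point $\sigma_1$ with $0<p<1$ and $p_\sigma>0$. Equation (16) gives $v(\sigma_1)>0$.

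Let $[\sigma_1,\sigma_2)$ be the maximal interval on which $\Delta>0$, $0<p<1$ and $v>0$. Suppose that $\ell\le0$ throughout. Then

$$
(\ln v)_\sigma\ge m\,\frac{5+3p^2}{1-p^2}\ge\frac5{1-p}\ge5.\tag{20}
$$

If $\sigma_2=\infty$, then $v$ grows exponentially. Equation (16) gives $p_\sigma\ge v-4\to\infty$, which contradicts $p<1$.

So $\sigma_2$ is finite. Because $|(\ln\Delta)_\sigma|\le2$, we have $\Delta(\sigma_2)>0$, and $p$ and $v$ are smooth at $\sigma_2$. Since $v$ increases, $v(\sigma_2)>0$. Since $p_\sigma\ge-4p$, also $p(\sigma_2)>0$. Maximality then requires $p(\sigma_2)=1$.

Smoothness now gives $1-p\le\text{const}\times(\sigma_2-\sigma)$, so $\int d\sigma/(1-p)$ diverges at $\sigma_2$. By Eq. (20), $v$ diverges there too, which is a contradiction.

Thus $\ell>0$ somewhere in the interval, and Eq. (19) gives a supercritical Hopf point. The resulting LCs are hyperbolic and persist under small changes of all parameters. This proves Result 1.

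## III. Kerr and atom-cavity implementations

### A. Two-mode Kerr model

Let $\Delta=\omega_p-Un$ with $U\neq0$ and $M=1$. Here we allow both signs of $U$ and $\omega_p$.

**Result 2.** *Stable LCs exist for some $\kappa,\lambda,\Omega$ if and only if $\omega_pU>0$.*

There are four cases.

- For $\omega_p>0$ and $U>0$, Result 1(b) applies.
- For $\omega_p\ge0$ and $U<0$, Sec. II B applies. Equation (10) leaves finitely many fixed points, so every trajectory converges to one of them.
- For $\omega_p\le0$ and $U>0$, $H_y$ decreases in $y$ and Eq. (9) gives $\dot V\ge0$. The same limit-set argument excludes LCs.
- For $\omega_p<0$ and $U<0$, consider the NP, where $C=\omega_p$. At $\omega_p=0$ all third derivatives of $H$ vanish there, and Eq. (B4) gives $L=-3U>0$. Stable LCs thus exist for small negative $\omega_p$. Rescaling time and the fields extends this to every $\omega_p<0$.

The sign independence reported in Ref. [5] therefore holds for the microscopic coupling $\chi$, which enters only through $\chi^2$. It does not hold for the Kerr coefficient at fixed detuning.

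We now take $\omega_p,U>0$. Then $v=3$ and $p=2\omega_p/\Delta-3$, so Eq. (13) reads $\delta^3+3\delta=2\omega_p/\kappa$. Its solution gives the threshold

$$
\delta_{\rm LC}=2\sinh\!\left(\tfrac13\operatorname{arsinh}\frac{\omega_p}{\kappa}\right),\qquad
\lambda_{\rm LC}^2=\frac{\kappa\Omega}{4}\left(\delta_{\rm LC}+\delta_{\rm LC}^{-1}\right).\tag{21}
$$

An SR state is stable exactly for $\delta_{\rm LC}<\delta<1$, which requires $\omega_p<2\kappa$.

With $p=\delta_{\rm LC}^2$, Eq. (17) becomes

$$
L=\frac{3\Delta}{2y^2}\left[\frac{5+3p^2}{1-p^2}+\frac{3\kappa^2(1+4p-p^2)(2\Omega^2-D)}{(D-4\Omega^2)^2+16\kappa^2\Omega^2}\right].\tag{22}
$$

After clearing denominators, the bracket is a quadratic in $\Omega^2/\kappa^2$. Its quadratic and linear coefficients are positive, and its constant term is $2(1-p^2)^2(1-6p+3p^2)$.

The bifurcation is therefore supercritical for every $\Omega$ when $p\le1-\sqrt{2/3}$, that is, when $\omega_p\lesssim0.682\,\kappa$. For larger $\omega_p$, Eq. (22) has a single zero $\Omega_B<\kappa/\sqrt2$, and the bifurcation is **subcritical** for $\Omega<\Omega_B$.

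For the choice $\omega_p=\kappa$ of Ref. [5], the NP becomes unstable at $\lambda_{\rm SR}^2=\kappa\Omega/2$. Our formulas give $\lambda_{\rm LC}\approx1.066\,\lambda_{\rm SR}$ and $\Omega_B\approx0.136\,\kappa$. This is consistent with the supercritical onset found there for $\Omega=2\kappa$, and with the LC shown at $1.09\,\lambda_{\rm SR}$.

By Sec. II B, every persistent bounded oscillation must reach a photon number

$$
|\alpha|^2>\frac{\omega_p}{3U}=\frac{\omega_p\,\omega_{20}}{6\chi^2}.\tag{23}
$$

This bound is optimal. As $\kappa\to\infty$, the Hopf point is supercritical and its photon number tends to the right-hand side.

### B. Limit tori

An $M$-fold Hopf point normally requires tuning $M$ parameters, whereas here the single condition $C=0$ suffices. In multimode phonon lasers, competition between modes sharing a cavity can leave only one oscillating [15]. The Kerr mode can instead sustain all of them.

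**Result 3.** *Let $U>0$ and $0<\omega_p<2\kappa$. Fix any $M$, the ratios $G_j/G$, and nonresonant ratios $\Omega_j/\Omega_1$. If $\Omega_1/\kappa$ is sufficiently large, the stable SR state bifurcates at $G_{\rm LC}=\kappa(\delta_{\rm LC}+\delta_{\rm LC}^{-1})$ directly to an exponentially attracting invariant $M$-torus. On it, every mode oscillates with an amplitude asymptotically proportional to $\sqrt{G-G_{\rm LC}}$.*

Appendix C shows that such a torus exists if $L+L^T$ is positive definite and $L^{-1}(1,\dots,1)^T$ has positive entries.

Scale all $\Omega_j$ by $\Lambda\to\infty$ at fixed $G_j$. For the nonzero frequencies $\nu$ in Eq. (B3), $g(\nu)$ does not change, so $\operatorname{Re}K(\nu)=O(\Lambda^{-2})$ and $\operatorname{Im}K(\nu)=O(\Lambda^{-3})$. Only $K(0)$ and $F=-3\Delta/y^2$ survive in Eq. (B4), and

$$
L_{jk}=\frac{3\Delta}{y^2}\left[\frac12\,\mathbb 1_{jk}+\frac{2(1+p^2)}{1-p^2}\right]+O(\Lambda^{-2}).\tag{24}
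$$

The limiting matrix is positive definite and has $(1,\dots,1)^T$ as an eigenvector. Both conditions therefore hold for large $\Lambda$, and Eq. (18) gives the amplitude scaling.

Physically, self-saturation exceeds cross-saturation, which is Lamb's condition for mode coexistence [16]. In contrast to Ref. [6], the torus is born from the stationary state with no intervening LC.

### C. Three-mode atom-cavity model

Before adiabatic elimination, the model of Ref. [5] has $\Delta=\omega_p+\chi(\gamma+\gamma^*)$ with $\dot\gamma=-i\omega_{20}\gamma-i\chi|\alpha|^2$. Equivalently,

$$
\ddot\Delta/\omega_{20}^2+\Delta=\omega_p-Un.\tag{25}
$$

The fixed points are those of the Kerr model. Take $\omega_p>0$ and $\omega_{20}>\Omega=\omega_{10}$, and let $\theta=\omega_{20}^2/(\omega_{20}^2-\omega_{10}^2)$.

Appendix D shows that an SR state is stable exactly for $\delta_{\rm LC}<\delta<1$, where now

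$$
\delta_{\rm LC}+\frac{\delta_{\rm LC}(1+\delta_{\rm LC}^2)}{2\theta}=\frac{\omega_p}{\kappa}.\tag{26}
$$

The onset frequency is exactly $\omega_{10}$, and $\lambda_{\rm LC}$ follows from the second formula in Eq. (21).

For the atom-cavity ratio $\omega_{20}=2\omega_{10}$, the bifurcation is supercritical when

$$
\frac{3\omega_{10}^2}{\kappa^2}<2+11\delta^2-3\delta^4+\frac{4(7+3\delta^4)(1+3\delta^2)}{3(1-\delta^2)},\qquad\delta=\delta_{\rm LC},\tag{27}
$$

and subcritical when the inequality is reversed. At $\omega_p=\kappa$, this gives $\lambda_{\rm LC}\approx1.045\,\lambda_{\rm SR}$ and a supercritical onset for $\omega_{10}\lesssim3.91\,\kappa$. The threshold lies just below the range $[1.05,1.10]\,\lambda_{\rm SR}$ in which Ref. [6] followed the LC numerically.

## IV. Conclusions

A lossy mode with $\Delta(0)>0$ can drive a linear mode into self-oscillation if and only if $r\Delta(r^2)$ is not monotonic. This turns the mechanism of Ref. [5] into a necessary and sufficient condition for a whole class of nonlinearities. For Kerr models it yields a sign rule, exact thresholds, a subcritical regime and attracting tori of any dimension.

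The relaxation statement is global, while the cycles and tori are constructed near threshold. Being exponentially attracting and normally hyperbolic, they survive sufficiently weak damping of the linear modes. We do not determine their fate at strong coupling, whether the flow on a given torus is quasiperiodic or locked, or the effect of quantum fluctuations.

## Appendix A: Spectrum of the stability matrix

Consider

$$
s^2+2\kappa s+D-\sum_j\frac{a_j}{s^2+\Omega_j^2}=0,\qquad S=D-\sum_j\frac{a_j}{\Omega_j^2},\tag{A1}
$$

with real $a_j$ and denominators cleared. We show that all roots have negative real parts exactly when all $a_j>0$ and $S>0$.

If $a_j=0$, then $\pm i\Omega_j$ are roots. If $S\le0$, there is a real root $s\ge0$. In the remaining cases there is no root on the imaginary axis: $\pm i\Omega_j$ are not roots, and at any other $s=i\nu$ the imaginary part $2\kappa\nu$ forces $\nu=0$, where the value is $S$.

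The set of $(D,a_j)$ with $S>0$ and prescribed signs of the $a_j$ is convex. The number of unstable roots is therefore constant on it, and we may count them at fixed $D>0$ and small $a_j$. Two roots are then stable. The others are, to first order,

$$
s_j=i\Omega_j+\frac{a_j}{2i\Omega_jP(\Omega_j)},\qquad \operatorname{Re}s_j=-\frac{\kappa a_j}{|P(\Omega_j)|^2},\tag{A2}
$$

and their conjugates. This proves the claim. Equation (11) has $a_j=CG_j\Omega_j^2$ and $S=D-GC$.

## Appendix B: Normal form

Take any fixed point with $C=0$ and $|B|<\kappa$. Set $\mu_\pm=\kappa\pm B$, so that $P(\nu)=(\mu_-+i\nu)(\mu_++i\nu)$. Write $T=H_{yyy}$, $W=H_{xyy}$ and $F=H_{yyyy}$. Let $\xi,\eta,u_j$ be the deviations of $x,y,q_j$.

The critical eigenvectors have $\xi=0$, so $\xi$ is of second order on the center manifold. To the orders needed,

$$
\begin{aligned}
\dot\xi+\mu_-\xi&=\tfrac12T\eta^2+W\xi\eta+\tfrac16F\eta^3,\\
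\dot\eta+\mu_+\eta&=-A\xi+\textstyle\sum_ju_j-\tfrac12W\eta^2,\\
\ddot u_j+\Omega_j^2u_j&=\Omega_j^2G_j\xi.
\end{aligned}\tag{B1}
$$

For nonresonant frequencies, the normal-form theorem [13] provides coordinates on the center manifold with

$$
\dot z_j=i\Omega_jz_j+\sum_kc_{jk}|z_k|^2z_j+O(|z|^4).
$$

We find $c_{jk}$ by comparing monomials in Eq. (B1). Put $z_{-j}=z_j^*$ and $\Omega_{-j}=-\Omega_j$, and let $a,b,c$ run over $\pm1,\dots,\pm M$.

At first order, $\eta=\sum_az_a$ and $u_j=(\mu_++i\Omega_j)z_j+\text{c.c.}$

At second order, the ordered monomial $z_az_b$ has frequency $\nu=\Omega_a+\Omega_b$ and coefficients

$$
\xi_\nu=\frac{T}{2(\mu_-+i\nu)},\qquad
\eta_\nu=\frac{[g(\nu)-A]\xi_\nu-W/2}{\mu_++i\nu},\qquad
g(\nu)=\sum_j\frac{G_j\Omega_j^2}{\Omega_j^2-\nu^2}.
$$

The cubic source in the equation for $\xi$ is then $\sum_{abc}[K(\Omega_a+\Omega_b)+F/6]z_az_bz_c$, with

$$
K(\nu)=T\eta_\nu+W\xi_\nu=\frac{[g(\nu)-A]T^2+2BTW}{2P(\nu)}.\tag{B2}
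$$

Counting orderings, the coefficient of $|z_k|^2z_j$ in this source is

$$
\begin{aligned}
N_{jj}&=2K(0)+K(2\Omega_j)+F/2,\\
N_{jk}&=2K(0)+2K(\Omega_j+\Omega_k)+2K(\Omega_j-\Omega_k)+F\quad(k\ne j).
\end{aligned}\tag{B3}
$$

Since $\xi$ has no linear part, its coefficient is $N_{jk}/(\mu_-+i\Omega_j)$.

The operator $d^2/dt^2+\Omega_j^2$ annihilates the resonant cubic terms of $u_j$ at this order. Acting on the linear term, it produces $2i\Omega_j(\mu_++i\Omega_j)c_{jk}$. Hence $c_{jk}=-i\Omega_jG_jN_{jk}/[2P(\Omega_j)]$. Its real part is $-\Gamma_jL_{jk}$, with

$$
L_{jk}=\operatorname{Re}N_{jk}-\frac{D-\Omega_j^2}{2\kappa\Omega_j}\operatorname{Im}N_{jk}.\tag{B4}
$$

Together with Eq. (A2), this gives Eq. (14).

It remains to evaluate the derivatives at an SR point. The definitions of $p$ and $v$ give

$$
2n\Delta_n=-m\Delta,\qquad 4n^2\Delta_{nn}=m^2\Delta(3-v).
$$

Using $\partial_\sigma=2n\partial_n$ and $4n^2\Delta_{nn}=\Delta_{\sigma\sigma}-2\Delta_\sigma$, we obtain Eq. (16). Applying $\partial_\sigma-4$ to the second identity gives

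$$
8n^3\Delta_{nnn}=m^3\Delta\,[(3-v)(2v-5)-v_\sigma/m].
$$

At the point (13) we have $y^2=n/m$ and $x=\delta y$. Therefore $A=\Delta(1-p)$, $B=-\kappa p$, and

$$
\begin{aligned}
T&=6\Delta_ny+4\Delta_{nn}y^3=-\Delta v/y,\\
W&=2\Delta_nx+4\Delta_{nn}xy^2=\Delta\delta(2-v)/y,\\
F&=6\Delta_n+24\Delta_{nn}y^2+8\Delta_{nnn}y^4=\Delta(5v-2v^2-v_\sigma/m)/y^2.
\end{aligned}
$$

With $G\Delta=\kappa^2(1+p)$, Eq. (B2) becomes

$$
K(\nu)=\frac{\kappa^2\Delta v}{2y^2P(\nu)}\Big\{(1+p)\big[g(\nu)/G-p\big]v+4p^2\Big\}.\tag{B5}
$$

Since $g(0)=G$, we get $2K(0)+F/2=\Delta\ell/(2y^2)$. For $M=1$ we have $g(2\Omega)=-G/3$. A term $k/P(2\Omega)$ with real $k$ contributes $3k(D-2\Omega^2)/|P(2\Omega)|^2$ to Eq. (B4). This yields Eq. (17).

## Appendix C: Persistence of the torus

Set $C=-\varepsilon$, $z_j=\sqrt{\varepsilon I_j}\,e^{i\varphi_j}$ and $\tau=\varepsilon t$. On the center manifold,

$$
\frac{dI_j}{d\tau}=2\Gamma_jI_j\Big(1-\sum_kL_{jk}I_k\Big)+O(\sqrt\varepsilon),\qquad
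\frac{d\varphi_j}{d\tau}=\frac{\Omega_j}{\varepsilon}+\psi_j(I)+O(\sqrt\varepsilon).\tag{C1}
$$

Here $\psi_j$ is affine. The errors and their first derivatives in $(I,\varphi)$ are uniform on compact subsets of $I_j>0$.

Suppose that $I^*=L^{-1}(1,\dots,1)^T$ has positive entries and that $L+L^T$ is positive definite. The truncated amplitude equation has Jacobian $-2\operatorname{diag}(\Gamma_jI_j^*)L$ at $I^*$. This matrix is stable, since $\sum_jw_j^2/(\Gamma_jI_j^*)$ is a strict Lyapunov function for a perturbation $w$.

We remove the fast rotation by using $\varphi_j-\Omega_j\tau/\varepsilon$ and apply Gronwall's inequality. The map for $\tau=1$ is then $O(\sqrt\varepsilon)$-close in $C^1$ to

$$
(I,\varphi)\mapsto(\Phi(I),\ \varphi+\Psi(I)+\varphi^0),
$$

where $\varphi_j^0=\Omega_j/\varepsilon$ modulo $2\pi$, and $\Phi,\Psi$ do not depend on $\varepsilon$. Each such map rotates the torus $I=I^*$ rigidly and attracts nearby points exponentially. The torus is thus normally hyperbolic.

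A compact, normally hyperbolic attracting manifold persists under $C^1$-small perturbations, and remains the maximal invariant set in a fixed neighborhood [17,18]. The allowed perturbation size is uniform here, because $\varphi^0$ ranges over a compact set. For small $\varepsilon$, the true map therefore has an attracting torus near $I=I^*$.

The flow commutes with this map, so local maximality makes the torus invariant under the flow. The center manifold is itself exponentially attracting because $\mu_\pm>0$.

## Appendix D: Three-mode model

Linearizing Eqs. (3) and (25), with $H_x,H_y$ replaced by $\Delta x,\Delta y$, gives

$$
(s+\kappa)^2+\Delta^2-\tilde g\Delta-2\tilde U(\Delta n-\tilde gy^2)=0,
$$

where $\tilde g=G\Omega^2/(s^2+\Omega^2)$ and $\tilde U=U\omega_{20}^2/(s^2+\omega_{20}^2)$. Partial fractions bring this to the form (A1), with

$$
a_1=G\Omega^2(\Delta-2\theta Uy^2),\qquad
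a_2=2U\omega_{20}^2[\Delta n+(\theta-1)Gy^2]>0,\qquad
S=\frac{2Un}{\Delta}(\kappa^2-\Delta^2).
$$

The factor

$$
\Delta-2\theta Uy^2=\kappa\left[\delta-\frac{2\theta(\omega_p/\kappa-\delta)}{1+\delta^2}\right]
$$

has positive derivative for $0<\delta<\omega_p/\kappa$. This proves the stability range and Eq. (26). At $a_1=0$, the pair $\pm i\Omega$ crosses transversally. The other four roots are stable for $\delta<1$, by Appendix A.

For the criticality, choose units with $\kappa=1$ and $y=1$ at the Hopf point, so that $x=\Delta=2\theta U=\delta$. With $d$ the deviation of $\Delta$,

$$
\begin{aligned}
\dot\xi+\xi&=\delta\eta+d+d\eta,\qquad \dot\eta+\eta=u-\delta\xi-\delta d-d\xi,\\
\theta(\ddot d/\omega_{20}^2+d)&=-\tfrac\delta2(2\delta\xi+2\eta+\xi^2+\eta^2),\qquad \ddot u+\Omega^2u=\Omega^2G\xi.
\end{aligned}\tag{D1}
$$

At first order, $\xi=0$, $\eta=z+z^*$, $d=-\delta\eta$ and $u=(1-\delta^2+i\Omega)z+\text{c.c.}$

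At second order, for $\nu=0$ and $\nu=\pm2\Omega$, define

$$
w=1+i\nu,\qquad e=\delta[g(\nu)-\delta],\qquad \rho=\theta(1-\nu^2/\omega_{20}^2),\qquad Q=\rho(w^2-e)+e-\delta^4.
$$

The coefficients of the ordered monomials are

$$
\xi_\nu=\frac{\delta(3\delta^2-w-2\rho w)}{2Q},\qquad
\eta_\nu=\frac{w\delta^2-2\delta^4-e-2e\rho}{2Q},\qquad
d_\nu=\frac{\delta(3e+2w\delta^2-w^2)}{2Q}.
$$

At third order, let $\dot z=i\Omega z+c|z|^2z$, and let $\xi_3$ be the coefficient of $|z|^2z$ in $\xi$. Eliminating the cubic part of $d$ gives

$$
(1+\delta^2+i\Omega)\xi_3=N+\frac{2i\delta(\theta-1)c}{\Omega},\qquad
2i\Omega(1-\delta^2+i\Omega)c=\Omega^2G\xi_3.
$$

Here $N=2\tilde K(0)+\tilde K(2\Omega)$, with

$$
\tilde K(\nu)=d_\nu-2\delta\eta_\nu=\frac{\delta[(5+4\rho)e+4\delta^4-w^2]}{2Q}.
$$

Solving for $c$, we find

$$
c=-\frac{i\Omega GN}{2(\tilde D-\Omega^2+2i\Omega)},\qquad \tilde D=(1+\delta^2)(2-\theta-\delta^2).
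$$

Thus $L$ is given by Eq. (B4) with $D$ replaced by $\tilde D$, for any $\omega_{20}>\omega_{10}$.

For $\omega_{20}=2\Omega$ we have $\theta=4/3$. Then $(\rho,e)=(4/3,1)$ at $\nu=0$, and $(\rho,e)=(0,-(1+4\delta^2)/3)$ at $\nu=2\Omega$. Hence

$$
\frac L\delta=\frac{4(7+3\delta^4)}{3(1-\delta^4)}+\frac{2+11\delta^2-3\delta^4-3\Omega^2}{(1+\delta^2)(1+3\delta^2)},
$$

and $L>0$ is equivalent to Eq. (27).
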